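\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sV}{\mathtt V}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Euler Element Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Algebraic Quantum Field Theory, the modular group of a standard subspace
is often a one-parameter subgroup of a Lie group of symmetries. Morinelli and
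Neeb proved that, under a regularity condition, its generator $h$ is an Euler
element or central, and that the modular conjugation implements the
involution $e^{\pi i \ad h}$.

We give a short proof of this theorem in its full generality. The action of
the modular conjugation is found by continuing a Lie algebra identity across
the modular strip, with no use of analytic vectors. Eigenvalues of $\ad h$
outside $[-1,1]$ are excluded because they produce a bounded holomorphic
function with too many zeros.
\end{abstract}

\tableofcontents

\section{Introduction}

Morinelli, Neeb and \'Olafsson have developed an approach to Algebraic Quantum
Field Theory in which a general Lie group $G$ takes the place of the
Poincar\'e group; see \cite{Mo25,Ne25} for surveys. The part of the boost
generators is then played by the \emph{Euler elements} of the Lie algebra
$\g$. These are the $h \in \g$ for which $\ad h$ is non-zero and
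diagonalizable with spectrum in $\{-1,0,1\}$. This choice is justified by the
Euler Element Theorem of Morinelli and Neeb \cite[Thm.~3.1]{MN24}, which is
the subject of this note.

\smallskip
\noindent\textit{The setting}: One is given a unitary representation $U$ of
$G$ and a standard subspace $\sV$, to be thought of as the states localized in
a wedge region. The \emph{Bisognano--Wichmann property} says that the modular
group of $\sV$ is $U(\exp \R h)$ for some $h \in \g$. \emph{Regularity} says
that the translates $U(g)\sV$, for $g$ near the identity, have a cyclic
intersection. The theorem derives from these two properties that $h$ is an
Euler element or central, and it determines how the modular conjugation acts
on $U(G)$.

\smallskip
\noindent\textit{Earlier work}: The proof in \cite{MN24} builds on arguments
of Borchers and Buchholz \cite{BB99} and of Strich \cite{Str08}. The theorem
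is restated in \cite[Thm.~3.1]{Mo25} and \cite[Thm.~2.3]{Ne25}, and it
motivates the framework of \cite{MNO26}. We know of no proof other than the
original one. That proof answers two questions in turn. We keep this division
and simplify both answers.

\smallskip
\noindent\textit{Question 1. Why does the modular conjugation implement
$e^{\pi i \ad h}$?}

In \cite{MN24}, a commutation relation in the group is continued
analytically. This requires a meaning for $U(\exp y)$ with $y \in \g_\C$. One
therefore needs Nelson's theorems that analytic vectors are dense and form a
core \cite{Nel59}, local holomorphic extensions of their orbit maps, and a
proof that the modular conjugation preserves analytic vectors. We continue the
corresponding relation in the Lie algebra instead. It is linear in $y$, so
that complex $y$ cause no difficulty.

\smallskip
\noindent\textit{Question 2. Why do the eigenvalues of $\ad h$ lie in
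$[-1,1]$?}

The argument in \cite{MN24} uses two successive analytic continuations in
different variables, cyclic subspaces for the modular group, and a commutant
argument for compressed operators. We replace it by one estimate. If
$[h,x] = \lambda x$, then regularity makes the modular orbits, after a spectral
cut-off for $x$, so small that they remain bounded on the strip
$0 < \Im z < \pi$ when multiplied by $\sin(ce^{\lambda z})$ for some $c>0$.
This factor has zeros in the strip exactly when $|\lambda| > 1$, and then it
has more of them than a non-zero bounded holomorphic function can have.

\smallskip
Section~\ref{sec:2} lists the textbook facts that we use. The theorem is
proved in Subsection~\ref{subsec:3.1}, without appeal to any result of
\cite{MN24}. Subsection~\ref{subsec:3.2} records what else the argument gives.

\bigskip
\noindent{\bf Notation}
\begin{itemize}
\item Scalar products are antilinear in the first argument, and $\cD(T)$ is
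  the domain of an operator~$T$.
\item $\cS_\pi := \{z \in \C : 0 < \Im z < \pi\}$.
\item Unitary representations $(U,\cH)$ are strongly continuous. For
  $x \in \g$ we put $U_x(s) := U(\exp sx)$ and write $\partial U(x)$ for the
  skew-adjoint generator of this one-parameter group.
\end{itemize}

\section{Preliminaries}
\label{sec:2}

This section collects what we need about smooth vectors, standard subspaces
and holomorphic functions on a strip.

\subsection{Smooth vectors}

Let $(U,\cH)$ be a unitary representation of a finite-dimensional Lie group
$G$. The space $\cH^\infty$ of vectors with smooth orbit map is
$U(G)$-invariant and dense \cite{Ga47}, and hence a core for each
$\partial U(x)$ \cite[Thm.~VIII.10]{RS80}. The restrictions
$\dd U(x) := \partial U(x)|_{\cH^\infty}$ depend linearly on $x$ and satisfy
$U(g)\dd U(x)U(g)^{-1} = \dd U(\Ad(g)x)$. We extend $\dd U$ complex linearly
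to $\g_\C$. If $x \in \g$ and $\dd U(x) = 0$, then
$\exp(\R x) \subseteq \ker U$. So $\dd U$ is injective on $\g$ when $\ker U$
is discrete.

\subsection{Standard subspaces}

A closed real subspace $\sV \subseteq \cH$ is \emph{cyclic} if its complex
span is dense, and \emph{standard} if, in addition, $\sV \cap i\sV = \{0\}$.
In the standard case the map $\xi + i\eta \mapsto \xi - i\eta$
($\xi,\eta \in \sV$) has a polar decomposition $J\Delta^{1/2}$, where the
\emph{modular conjugation} $J$ is an antiunitary involution and the
\emph{modular operator} $\Delta$ is positive, selfadjoint and injective
(see \cite{Lo08}). Thus $\Delta^{1/2}\xi = J\xi$ for $\xi \in \sV$. For such
$\xi$, the spectral theorem shows that
\[ \alpha^\xi(z) := \Delta^{-iz/2\pi}\xi \]
is continuous on $\overline{\cS_\pi}$ and holomorphic on $\cS_\pi$, with
\begin{equation}\label{eq:strip}
  \alpha^\xi(\pi i) = J\xi \quad\text{and}\quad
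  \|\alpha^\xi(z)\| \le \|\xi\|.
\end{equation}
The bound is obtained by integrating $r^\sigma \le 1-\sigma + \sigma r$, where
$\sigma = (\Im z)/\pi$, against the spectral measure of $\Delta$ in the
vector $\xi$.

\subsection{Holomorphic functions on the strip}

By Schwarz reflection, two functions that are continuous on
$\overline{\cS_\pi}$, holomorphic on $\cS_\pi$ and equal on $\R$ agree
everywhere. This is the only kind of analytic continuation used below. We
also need Blaschke's condition \cite[Thm.~15.23]{Ru87}: the zeros $w_n$ of a
non-zero bounded holomorphic function on the unit disc satisfy
$\sum_n (1-|w_n|) < \infty$.

\begin{lem}[Blaschke's condition on the strip]\label{lem:zeros}
Let $0 < \theta < \pi$, and let $t_1, t_2, \ldots$ be distinct real numbers
with $\sum_n e^{-|t_n|} = \infty$. A bounded holomorphic function
$f \colon \cS_\pi \to \cH$ that vanishes at all points $t_n + i\theta$ is
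zero.
\end{lem}

\begin{proof}
Taking scalar products, we may assume that $f$ is complex-valued. The map
$w = (e^z-i)/(e^z+i)$ takes $\cS_\pi$ biholomorphically onto the unit disc,
and for $z = t+i\theta$ we have
\[ 2(1-|w|) \ge 1-|w|^2 = \frac{2\sin\theta}{\cosh t + \sin\theta}
   \ge e^{-|t|}\sin\theta. \]
So the given zeros violate Blaschke's condition.
\end{proof}

\section{Regular modular groups come from Euler elements}
\label{sec:3}

We first state and prove the theorem. Afterwards we note which of its
hypotheses the proof allows us to relax.

\subsection{The Euler Element Theorem}
\label{subsec:3.1}

\begin{thm}[Euler Element Theorem; Morinelli--Neeb]\label{thm:main}
Let $(U,\cH)$ be a unitary representation, with discrete kernel, of a
connected finite-dimensional Lie group $G$. Let $h$ be an element of its Lie
algebra $\g$, and let $\sV \subseteq \cH$ be a standard subspace with modular
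objects $(\Delta,J)$. Assume that
\begin{itemize}
\item[\rm(a)] $U(\exp th) = \Delta^{-it/2\pi}$ for all $t \in \R$, and
\item[\rm(b)] $\sV_N := \bigcap_{g \in N} U(g)\sV$ is cyclic for some identity
  neighborhood $N \subseteq G$.
\end{itemize}
Then $\ad h$ is diagonalizable with spectrum in $\{-1,0,1\}$, so that $h$ is
an Euler element or central. Moreover, with $\tau_h := e^{\pi i \ad h}$,
\begin{equation}\label{eq:J}
  J U(\exp x) J = U(\exp \tau_h(x)) \quad\text{for all } x \in \g.
\end{equation}
\end{thm}

Central elements do occur, for instance when $G = \R$ acts by the modular
group itself. This alternative is tacit in the first version of \cite{MN24}
and explicit in \cite{Mo25,Ne25}.

\begin{proof}
Given $x \in \g$, choose $\delta > 0$ with
$\exp([-\delta,\delta]x) \subseteq N$. Then
\begin{equation}\label{eq:reg}
  U_x(s)\xi \in \sV \quad\text{for } \xi \in \sV_N,\ |s| \le \delta.
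\end{equation}
By (a), we have $\alpha^\eta(t) = U_h(t)\eta$ for $\eta \in \sV$ and
$t \in \R$.

\medskip
\noindent{\bf Part 1: Relation \eqref{eq:J} holds, and $\ad h$ is
diagonalizable with spectrum in $\Z$.}
Let $x \in \g$ and $\psi \in \cH^\infty$. For $\eta \in \cD(\partial U(x))$
and $t \in \R$ we have
\begin{equation}\label{eq:cov}
  \la \psi, U_h(t)\,\partial U(x)\eta \ra
  = -\la \dd U(x)U_h(-t)\psi, \eta \ra
  = -\la \dd U(e^{t \ad h}x)\psi, U_h(t)\eta \ra.
\end{equation}
For $\xi \in \sV_N$ and $|s| \le \delta$, we apply this to
\[ \eta := \int_0^s U_x(r)\xi\, dr, \quad\text{for which}\quad
   \partial U(x)\eta = U_x(s)\xi - \xi. \]
Both of these vectors lie in $\sV$ by \eqref{eq:reg}. Since
$z \mapsto \dd U(e^{\bar z \ad h}x)\psi$ is antiholomorphic on $\C$, the
identity \eqref{eq:cov} continues to
\[ \la \psi, \alpha^{\partial U(x)\eta}(z) \ra
   = -\la \dd U(e^{\bar z \ad h}x)\psi, \alpha^\eta(z) \ra
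   \quad\text{for } z \in \overline{\cS_\pi}. \]
Put $y := e^{-\pi i \ad h}x \in \g_\C$. At $z = \pi i$, we obtain from
\eqref{eq:strip} that
\begin{equation}\label{eq:int}
  \la \psi, J(U_x(s)\xi - \xi) \ra
  = -\int_0^s \la \dd U(y)\psi, J U_x(r)\xi \ra\, dr
  \quad\text{for } |s| \le \delta.
\end{equation}
Both sides are continuous and antilinear in $\xi$. By (b), \eqref{eq:int}
therefore holds for all $\xi \in \cH$. Differentiation at $s = 0$ gives
\[ \la \psi, J\,\partial U(x)\xi \ra = -\la \dd U(y)\psi, J\xi \ra
   \quad\text{for all } \xi \in \cD(\partial U(x)),\ \psi \in \cH^\infty. \]
As $J\,\partial U(x) J$ is skew-adjoint, this says that
\begin{equation}\label{eq:incl}
  \dd U(y) \subseteq J\,\partial U(x) J.
\end{equation}

In particular, $\dd U(y)$ is skew-symmetric. Write $y = y_1 + iy_2$ with
$y_1,y_2 \in \g$. Then $i\,\dd U(y_2)$ is both symmetric and skew-symmetric,
so that $y_2 = 0$. Hence $y = \bar y = \tau_h(x)$ lies in $\g$. Taking the
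closure in \eqref{eq:incl}, we find
$\partial U(\tau_h(x)) \subseteq J\,\partial U(x)J$. Both operators are
skew-adjoint, so they are equal, and \eqref{eq:J} follows. Finally,
$y_2 = -\sin(\pi \ad h)x$ and $x$ was arbitrary, so $\sin(\pi \ad h) = 0$. The
zeros of $\sin(\pi z)$ are simple and integral, hence so are the roots of the
minimal polynomial of $\ad h$.

\medskip
\noindent{\bf Part 2: No real eigenvalue of $\ad h$ lies outside $[-1,1]$.}
Suppose that $x \in \g$ satisfies $[h,x] = \lambda x$, with $\lambda \in \R$
and $|\lambda| > 1$. We show that $x = 0$. Write $U_x(s) = e^{isP}$, let $E$
be the spectral projection of $P$ for a compact interval
$I \subseteq \R \setminus \{0\}$, and put $c := \delta \min_{p \in I}|p| > 0$.
Then $w \mapsto e^{iwP}E$ is an entire function with values in the bounded
operators.

Let $\xi \in \sV_N$ and $s = \pm\delta$. We have
$U_h(t) = U_x(-se^{\lambda t})\,U_h(t)\,U_x(s)$ for $t \in \R$. Apply this to
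$\xi$, multiply by $E$, and continue analytically, as \eqref{eq:reg} permits:
\begin{equation}\label{eq:aff}
  E\alpha^\xi(z) = e^{-ise^{\lambda z}P}E\; \alpha^{U_x(s)\xi}(z)
  \quad\text{for } z \in \overline{\cS_\pi}.
\end{equation}
The operator on the right has norm at most
$\max_{p \in I} \exp(sp \Im e^{\lambda z})$. All points of $I$ have the same
sign. So, for each $z$, one of the two choices of $s$ makes
$sp \Im e^{\lambda z} \le -c\,|\Im e^{\lambda z}|$ on all of $I$. With
\eqref{eq:strip}, this yields
\begin{equation}\label{eq:decay}
  \|E\alpha^\xi(z)\| \le e^{-c\,|\Im e^{\lambda z}|}\,\|\xi\|
  \quad\text{for } z \in \overline{\cS_\pi}.
\end{equation}
Since $|\sin w| \le e^{|\Im w|}$, the holomorphic function
\[ f(z) := \sin(ce^{\lambda z})\, E\alpha^\xi(z) \]
is bounded on $\cS_\pi$. Because $|\lambda| > 1$, the points
\[ z_n := t_n + \frac{\pi i}{|\lambda|}, \qquad
   t_n := \frac{1}{\lambda}\log\frac{n\pi}{c}, \qquad n = 1,2,\ldots, \]
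lie in $\cS_\pi$. They are zeros of $f$, as $ce^{\lambda z_n} = -n\pi$. For
large $n$ we have $e^{-|t_n|} = (c/(n\pi))^{1/|\lambda|}$, which is not
summable. So $f = 0$ by Lemma~\ref{lem:zeros}.

The sine factor has only isolated zeros, so that $E\alpha^\xi = 0$ on
$\overline{\cS_\pi}$ by continuity. In particular $E\xi = 0$. As $I$ was
arbitrary, $\xi$ is fixed by $U_x(\R)$. Now (b) gives
$\exp(\R x) \subseteq \ker U$, and thus $x = 0$. Together with Part~1, this
proves the theorem.
\end{proof}

\begin{rem}[Sources]
(a) The idea of continuing a commutation relation across the modular strip is
taken from \cite{BB99,Str08,MN24}. In Part~1, the step from skew-symmetry of
$\dd U(y)$ to $y \in \g$, and from there to integrality, follows \cite{MN24}.
A continuation of the Lie algebra relation \eqref{eq:cov} appears, for
distribution vectors, in \cite[\S 3]{NO21}, where \eqref{eq:J} is an
assumption. What allows us to derive \eqref{eq:J} is the integrated form
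\eqref{eq:int}, in which only bounded operators act on $\xi$.

(b) The group relation behind \eqref{eq:aff} is also the starting point of the
second part of the proof in \cite{MN24}. There it is evaluated at the single
point $z = \pi i/|\lambda|$. For $\lambda = 1$, an estimate of the type
\eqref{eq:decay} on the middle line of the strip is used, for another purpose,
in \cite[(6.1)]{Lo26}. Counting zeros in this way is familiar from the
theorems of Carlson and of M\"untz--Sz\'asz (for the latter see
\cite[Thm.~15.26]{Ru87}). That the width of a thermal strip limits an
exponential rate is also the principle behind the bound on chaos in
\cite{MSS16}.
\end{rem}

\subsection{Consequences of the proof}
\label{subsec:3.2}

Part~2 is independent of Part~1, and it treats one vector at a time.
Cyclicity and the discreteness of the kernel enter only in its last step. So
it also describes the intersection of translates when regularity fails.

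\begin{cor}[Eigenvalues outside {$[-1,1]$}]
Let $(U,\cH)$ be any unitary representation of $G$, and let $\sV$ be a
standard subspace satisfying condition {\rm(a)} of Theorem~\ref{thm:main}.
If $x \in \g$ satisfies $[h,x] = \lambda x$, with $\lambda \in \R$ and
$|\lambda| > 1$, then
\[ \bigcap_{|s| \le \delta} U(\exp sx)\sV = \sV \cap \ker \partial U(x)
   \quad\text{for every } \delta > 0. \]
\end{cor}

\begin{proof}
A vector $\xi$ in the left-hand side satisfies $U_x(s)\xi \in \sV$ for
$|s| \le \delta$. This is all that Part~2 uses to show that $U_x(\R)$ fixes
$\xi$. The other inclusion is clear.
\end{proof}

\begin{rem}[Weaker hypotheses]
(a) The proof deals with one $x \in \g$ at a time. It therefore suffices to
assume, in place of (b), that for each $x \in \g$ there is a $\delta > 0$ for
which $\bigcap_{|s| \le \delta} U(\exp sx)\sV$ is cyclic.

(b) Since no analytic vectors are needed, Theorem~\ref{thm:main} also holds
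for a Banach--Lie group $G$, provided that $\cH^\infty$ is dense. Indeed,
$\ad h$ is then a bounded operator on $\g_\C$, and $y \mapsto \dd U(y)\psi$ is
continuous for $\psi \in \cH^\infty$. So only the appeal to the minimal
polynomial needs a replacement. Write $\sin(\pi z) = p(z)q(z)$, where
$p(z) = \prod_{n \in \Z,\, |n| \le \|\ad h\|}(z-n)$. The entire function $q$
has no zero on the spectrum of $\ad h$, so that $q(\ad h)$ is invertible.
Hence $\sin(\pi \ad h) = 0$ implies $p(\ad h) = 0$, and $\ad h$ is
diagonalizable with finitely many integral eigenvalues.
\end{rem}

\end{document}
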